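\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Vol}{\operatorname{Vol}_{\ZZ}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title{Monodromies at infinity of confluent\\
$A$-hypergeometric functions via contiguity relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the formula of Ando, Esterov and Takeuchi for the monodromy at infinity of confluent $A$-hypergeometric functions, for all non-resonant parameters. Finitely many contiguity relations show that the monodromy matrix, in suitable coordinates, is arbitrarily close to an explicit diagonal matrix. No integral representation, series solution or analytic continuation in the parameter is needed.
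\end{abstract}

\section{Introduction}\label{sec:1}

The $A$-hypergeometric systems of Gelfand, Kapranov and Zelevinsky \cite{GKZ} put the classical hypergeometric equations into one family, indexed by configurations of lattice points. Adolphson \cite{A} enlarged this family to include confluent equations such as those of Bessel and Kummer. The characteristic polynomial of the monodromy along a large circle in one variable was found by Takeuchi \cite{T} in the non-confluent case and by Ando, Esterov and Takeuchi \cite{AET} in general. Fern\'andez-Fern\'andez \cite{F} later gave a simpler proof by means of $\Gamma$-series. Our purpose is to read the formula directly from the differential equations, without constructing any solution.

\medskip
We begin with the definitions. Let $A=\{a_1,\dots,a_N\}\subset\ZZ^n$ be a set generating the group $\ZZ^n$. We also write $A$ for the matrix with columns $a_k$, and put $\Delta=\conv(A\cup\{0\})$ and $\partial_k=\partial/\partial z_k$. The confluent $A$-hypergeometric system on $\CC^N_z$ with parameter $c\in\CC^n$ is
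\begin{gather}
u\,c+\sum_{k=1}^N (z_k\partial_k u)\,a_k=0,\label{euler}\\
\partial^p u=\partial^q u\qquad (p,q\in\ZZ_{\geq0}^N,\ Ap=Aq),\label{toric}
\end{gather}
where \eqref{euler} is an equation in $\CC^n$. For a $d$-dimensional lattice polytope $P$, let $\Lin(P)\subset\CC^n$ be its complex linear span, and let $\Vol(P)$ be $d!$ times its volume with respect to the lattice in its affine span.

\begin{definition}\label{ND}
{\rm(\cite{A})} A point $z\in\CC^N$ is degenerate along a face $\Gamma$ of $\Delta$ if the Laurent polynomial $\sum_{a_k\in\Gamma}z_kx^{a_k}$ and its partial derivatives in $x$ have a common zero in $(\CC^*)^n$. We write $\Omega$ for the Zariski open set of points which are not degenerate along any face $\Gamma$ with $0\notin\Gamma$.
\end{definition}

\begin{definition}\label{NR}
The parameter $c$ is non-resonant if $c\notin\ZZ^n+\Lin(\Gamma)$ for every facet $\Gamma$ of $\Delta$ with $0\in\Gamma$.
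\end{definition}

\begin{theorem}\label{rank}
{\rm(Adolphson \cite[Lemma 3.3 and Corollary 5.20]{A})} For non-resonant $c$, the holomorphic solutions of \eqref{euler} and \eqref{toric} form a local system of rank $\Vol(\Delta)$ on $\Omega$.
\end{theorem}

Fix an index $j_0$ and any line $\mathbb{L}\subset\CC^N$ parallel to the $z_{j_0}$-axis for which $\mathbb{L}\setminus\Omega$ is finite. Let $\lambda_{j_0}^\infty(t)$ be the characteristic polynomial of the monodromy of this local system along a counterclockwise circle $|z_{j_0}|=R$ in $\mathbb{L}$ enclosing $\mathbb{L}\setminus\Omega$.

Write $\Delta_1,\dots,\Delta_r$ for the facets of $\Delta$ which contain $a_{j_0}$ but not $0$, and $\Gamma_{ij}$ $(1\leq j\leq r_i)$ for the facets of $\Delta_i$ which do not contain $a_{j_0}$. A hat denotes the convex hull with the origin. Let $\rho_{ij}\in\ZZ^n$ be the primitive inner conormal of $\widehat{\Delta_i}$ along its facet $\widehat{\Gamma_{ij}}$, and put $h_{ij}=\langle\rho_{ij},a_{j_0}\rangle>0$. (If $n=1$, the point $\Delta_i$ has the single facet $\Gamma_{i1}=\emptyset$, and $\widehat{\Gamma_{i1}}=\{0\}$ has volume $1$.)

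\begin{theorem}\label{main}
{\rm(Ando--Esterov--Takeuchi \cite[Theorem 1.4]{AET})} For every non-resonant $c\in\CC^n$,
\begin{equation}\label{formula}
\begin{aligned}
\lambda_{j_0}^\infty(t)={}&\prod_{i=1}^r\prod_{j=1}^{r_i}
\Bigl\{t^{h_{ij}}-\exp\bigl(-2\pi\sqrt{-1}\langle\rho_{ij},c\rangle\bigr)\Bigr\}^{\Vol(\widehat{\Gamma_{ij}})}\\
&\times(t-1)^{\Vol(\Delta)-\sum_{i=1}^r\Vol(\widehat{\Delta_i})}.
\end{aligned}
\end{equation}
\end{theorem}

Both earlier proofs start from a basis of solutions for generic $c$. In \cite{AET} it is built from rapid decay cycles, through the integral representation of \cite{ET}. In \cite[Theorem 4.2 and Remark 4.5]{F} it consists of $\Gamma$-series, through the convergence and basis theorems of \cite{GKZ}, \cite{OT}. Both then reach the remaining parameters by the holomorphic dependence of the monodromy on $c$ \cite[Lemma 3.2 and Corollary 3.3]{AET}.

We dispense with both steps. A solution $u$ has contiguous functions $u_m$ $(m\in\ZZ^n)$, and \eqref{euler} gives linear relations among their values. After a rescaling, finitely many of these relations tend to a triangular system with constant coefficients, which we study in Section \ref{sec:2}. In Section \ref{sec:3} we deduce that the differential equation along the circle tends to a diagonal one. The argument excludes only finitely many linear subspaces of parameters, and an integer shift of $c$ avoids them. Apart from Theorem \ref{rank}, we quote only the standard description of the closure of a torus orbit, which serves to show that the choice of $\mathbb{L}$ does not matter.

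The closest earlier work is \cite{F}. Our triangulation is one of those used there, and the count in Lemma \ref{count} is the one made there. The equations \eqref{bb} for the $u_m$ are those of the better behaved GKZ system of Borisov and Horja \cite{BH}. The limit is a Gr\"obner deformation in the spirit of \cite{SST}. Hibi, Nishiyama and Takayama \cite{HNT} used such deformations, together with series solutions, to find bases of Pfaffian systems.

\section{A finite linear system attached to a triangulation}\label{sec:2}

This section contains the combinatorics and linear algebra needed for Theorem \ref{main}. From now on we number the points so that $j_0=1$.

We use a pulling, or reverse lexicographic, triangulation, in its familiar description by linear programming (cf.\ \cite[Chapter 8]{St}). For $s\in\RR^N$ put $\deg s=s_1+\dots+s_N$. Order $\RR^N$ by declaring $s\prec s'$ if $(\deg s,-s_1,\dots,-s_N)$ is lexicographically smaller than the same vector for $s'$. Let $K=\sum_k\RR_{\geq0}a_k$. For $m\in K$ define
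\begin{equation}
s(m)=\min\nolimits_{\prec}\{s\in\RR^N_{\geq0}\mid As=m\},\qquad
\sigma(m)=\{k\mid s_k(m)>0\}.
\end{equation}
The minimum exists because $\deg$ is proper on $\RR^N_{\geq0}$. Let $\TT=\{\sigma(m)\mid m\in K\}$, and let $\TT_n$ consist of its members with $n$ elements. For $I\subset\{1,\dots,N\}$ put $\widehat I=\conv(\{0\}\cup\{a_k\mid k\in I\})$.

By a \emph{block} we mean one of the sets
\begin{equation}
I_G=\{k\mid a_k\in G\},\qquad I_{ij}=\{1\}\cup\{k\mid a_k\in\Gamma_{ij}\},
\end{equation}
where $G$ is a facet of $\Delta$ containing neither $0$ nor $a_1$. The polytopes $\widehat I$ of the blocks arise by cutting $\Delta$ into pyramids with apex $0$ and each $\Delta_i$ into pyramids with apex $a_1$. So they tile $\Delta$, that is, they cover it and have disjoint interiors.

\begin{lemma}\label{tri}
{\rm(i)} If the support of $s\in\RR^N_{\geq0}$ belongs to $\TT$, then $s(As)=s$. In particular the vectors $a_k$ $(k\in\sigma)$ are linearly independent for each $\sigma\in\TT$, and the cones $\sum_{k\in\sigma}\RR_{>0}a_k$ $(\sigma\in\TT)$ partition $K$.

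{\rm(ii)} Each $\sigma\in\TT_n$ lies in exactly one block. For each block $I$, the simplices $\widehat\sigma$ with $\sigma\in\TT_n$ and $\sigma\subset I$ tile $\widehat I$.
\end{lemma}

\begin{proof}
(i) Let $s$ have support $\sigma(m)$, and suppose that $s'=s(As)\prec s$. For small $\varepsilon>0$ the vector $s(m)+\varepsilon(s'-s)$ is non-negative, is mapped to $m$, and precedes $s(m)$. This is impossible.

(ii) By (i) it suffices to show that $\sigma(m)\subset I$ whenever $m=As'$ with $s'\geq0$ supported in a block $I$. Let $\ell$ be the linear form equal to $1$ on the corresponding facet $G$ or $\Delta_i$. It is less than $1$ on the rest of $\Delta$. For $s=s(m)$ we have
\[
\deg s\geq\ell(m)=\deg s'\geq\deg s.
\]
So equality holds, and all $a_k$ with $k\in\sigma(m)$ lie in that facet. This settles the case $I=I_G$. If $I=I_{ij}$, then $s_1\geq s_1'$ by minimality, while
\[
h_{ij}s_1'=\langle\rho_{ij},m\rangle=h_{ij}s_1+\sum_{k\neq1}s_k\langle\rho_{ij},a_k\rangle .
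\]
Since $\rho_{ij}$ is zero on $\Gamma_{ij}$ and positive on $\Delta_i\setminus\Gamma_{ij}$, we get $\sigma(m)\subset I_{ij}$.
\end{proof}

Consider the lattice points in the half-open parallelepipeds:
\begin{equation}
B_\sigma=\ZZ^n\cap\sum_{k\in\sigma}(0,1]\,a_k\quad(\sigma\in\TT_n),\qquad
B=\bigsqcup_{\sigma\in\TT_n}B_\sigma .
\end{equation}
For $b\in B_\sigma$, let $\alpha_b$ be the coefficient of $a_1$ in the expansion of $c+b$ in the basis $(a_k)_{k\in\sigma}$. It is $0$ if $1\notin\sigma$.

\begin{lemma}\label{count}
We have $\#B=\Vol(\Delta)$, and the right-hand side of \eqref{formula} equals $\prod_{b\in B}\{t-\exp(-2\pi\sqrt{-1}\,\alpha_b)\}$.
\end{lemma}

\begin{proof}
The set $B_\sigma$ is a system of representatives of the group $\ZZ^n/\sum_{k\in\sigma}\ZZ a_k$, whose order is $\Vol(\widehat\sigma)$. By Lemma \ref{tri} (ii), $\#B=\Vol(\Delta)$, and the blocks $I_G$ contribute the last factor of \eqref{formula}.

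If $\sigma\subset I_{ij}$, then $1\in\sigma$ and $\alpha_b=\langle\rho_{ij},c+b\rangle/h_{ij}$. Being primitive, $\rho_{ij}$ maps the above group onto $\ZZ/h_{ij}\ZZ$. Hence $B_\sigma$ contributes
\[
\bigl\{t^{h_{ij}}-\exp(-2\pi\sqrt{-1}\langle\rho_{ij},c\rangle)\bigr\}^{\Vol(\widehat\sigma)/h_{ij}} .
\]
These exponents add up to $\Vol(\widehat{I_{ij}})/h_{ij}=\Vol(\widehat{\Gamma_{ij}})$.
\end{proof}

Let $X_d=\{m\in K\cap\ZZ^n\mid\deg s(m)\leq d\}$, which is the finite set $d\Delta\cap\ZZ^n$. Note that $B\subset X_n$ and $X_n+a_k\subset X_{n+1}$. For a vector $y=(y_m)\in\CC^{X_{n+1}}$ put $y_B=(y_b)_{b\in B}$ and
\begin{equation}\label{E}
E_m(y)=y_m\,(c+m)+\sum_{k:\ \sigma(m)\cup\{k\}\in\TT}y_{m+a_k}\,a_k\ \in\CC^n\qquad(m\in X_n).
\end{equation}

\begin{lemma}\label{key}
Assume that
\begin{equation}\label{gen}
c\text{ is not a linear combination of fewer than $n$ elements of $A$.}
\end{equation}
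If $y_B=0$ and $E_m(y)=0$ for all $m\in X_n$, then $y=0$.
\end{lemma}

\begin{proof}
Suppose that $y\neq0$. Choose $m$ with $y_m\neq0$ such that $\sigma=\sigma(m)$ is maximal under inclusion and, for this $\sigma$, $\deg s(m)$ is minimal. Let $m'\in X_n$ satisfy $\sigma(m')=\sigma$. If $k\notin\sigma$ occurs in the sum defining $E_{m'}$, then $\sigma(m'+a_k)=\sigma\cup\{k\}$ by Lemma \ref{tri} (i), so $y_{m'+a_k}=0$. Therefore
\begin{equation}\label{short}
y_{m'}\,(c+m')+\sum_{k\in\sigma}y_{m'+a_k}\,a_k=0 .
\end{equation}
If $s_k(m)>1$ for some $k$, we may take $m'=m-a_k$, because $s(m')=s(m)-e_k$, where $e_k$ is the $k$-th unit vector. Then $y_{m'}=0$ by minimality, and linear independence in \eqref{short} gives $y_m=0$, a contradiction. So all $s_k(m)\leq1$, and $m\in X_n$. Now \eqref{short} for $m'=m$ puts $c$ in the span of the $a_k$ $(k\in\sigma)$. By \eqref{gen} we have $\sigma\in\TT_n$. Thus $m\in B_\sigma$, which contradicts $y_B=0$.
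\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:3}

We first show that the parameter may be shifted and the circle may be moved. Let $V_c$ be the space of germs of solutions with parameter $c$ at a point $z^0\in\Omega$. The following contiguity property is well known (see \cite{Sa}, \cite[Theorem 2.1]{B}, \cite{SW}). We include a proof.

\begin{lemma}\label{cont}
If $c$ is non-resonant, then $\partial_k:V_c\to V_{c+a_k}$ is bijective for every $k$.
\end{lemma}

\begin{proof}
Differentiating the system shows that $\partial_k$ maps $V_c$ to $V_{c+a_k}$. These spaces have the same dimension by Theorem \ref{rank}. Suppose that $\partial_ku=0$ with $0\neq u\in V_c$. Among the non-zero derivatives $v=\partial^pu$ $(p\in\ZZ^N_{\geq0})$, choose one for which $J=\{l\mid\partial_lv\neq0\}$ is minimal. Every non-zero derivative of $v$ has the same set $J$, so no monomial in the $\partial_l$ $(l\in J)$ kills $v$.

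If $\sum_{l\in J}a_l$ were interior to $K$, it would equal $Aq$ for some $q\in\QQ^N_{\geq0}$ with $q_k>0$. For a common denominator $M$ of the $q_l$, \eqref{toric} would give $(\prod_{l\in J}\partial_l)^Mv=\partial^{Mq}v=0$. Hence this sum lies in a facet of $K$, and so does each of its terms. That facet is spanned by a facet $\Gamma\ni0$ of $\Delta$. Equation \eqref{euler} for $v\in V_{c+Ap}$ now gives $c+Ap\in\Lin(\Gamma)$, contrary to non-resonance.
\end{proof}

By this lemma the $\partial_k$ are commuting automorphisms of $\bigoplus_{m\in\ZZ^n}V_{c+m}$, and by \eqref{toric} the operator $\partial^p$ $(p\in\ZZ^N)$ depends only on $m=Ap$. For $u\in V_c$ and $m\in\ZZ^n$ we can thus define $u_m=\partial^pu\in V_{c+m}$. These functions satisfy
\begin{equation}\label{bb}
\partial_ku_m=u_{m+a_k},\qquad u_m\,(c+m)+\sum_{k=1}^Nz_ku_{m+a_k}\,a_k=0 .
\end{equation}
The isomorphism $u\mapsto u_m$ commutes with analytic continuation in $\Omega$. So both sides of \eqref{formula} depend only on $c$ modulo $\ZZ^n$. Finitely many proper subspaces cannot cover $c+\ZZ^n$, and therefore \emph{we may assume \eqref{gen}}. (A shift of this kind is used in \cite{W} to avoid rank jumps.)

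Write $z=(z_1,z')$, and let $\Omega'\subset\CC^{N-1}$ be the image of $\Omega$ under $z\mapsto z'$. It is Zariski open and non-empty, hence connected and dense. The lines allowed in Theorem \ref{main} are the lines $\CC\times\{z'\}$ with $z'\in\Omega'$. Call the circle $\{|z_1|=R\}\times\{z'\}$ \emph{large} if $\{|z_1|\geq R\}\times\{z'\}\subset\Omega$.

\begin{lemma}\label{circles}
All large circles are freely homotopic in $\Omega$.
\end{lemma}

\begin{proof}
As $\Omega'$ is connected, it suffices to show that near each $z'\in\Omega'$ a single radius gives large circles. Otherwise there are a face $\Gamma\not\ni0$ of $\Delta$ and points $z^{(\nu)}$, degenerate along $\Gamma$, which tend to $(\infty,z')$. Degeneracy gives
\begin{equation}\label{crit}
\sum_{a_k\in\Gamma}z_k^{(\nu)}\xi_k^{(\nu)}a_k=0,
\end{equation}
where $\xi^{(\nu)}$ is a unit vector proportional to $(x^{a_k})_{a_k\in\Gamma}$ for some $x=x^{(\nu)}\in(\CC^*)^n$. We may assume that $\xi^{(\nu)}$ converges. By the description of the closure of a torus orbit \cite[Chapter 5, Proposition 1.9]{GKZb}, any such limit $\xi$ has the following form: for some non-empty face $\Gamma'$ of $\Gamma$, some $x\in(\CC^*)^n$ and some $\kappa\neq0$, we have $\xi_k=\kappa x^{a_k}$ if $a_k\in\Gamma'$ and $\xi_k=0$ otherwise.

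Put $v=\sum_{k\neq1}z_k\xi_ka_k\in\Lin(\Gamma')$. We claim that $a_1\notin\Gamma'$ and $v=0$. This is clear if $a_1\notin\Gamma$. If $a_1\in\Gamma$, then $z_1^{(\nu)}\xi_1^{(\nu)}a_1\to-v$ by \eqref{crit}. So $v\in\CC a_1$ and $\xi_1=0$, that is, $a_1\notin\Gamma'$. Since some linear form $\ell$ equals $1$ on $\Gamma$, we have $\Gamma\cap\Lin(\Gamma')=\Gamma'$. Thus $a_1\notin\Lin(\Gamma')$, and $v=0$.

The equations $v=0$ and $\ell(v)=0$ say that $(z_1,z')$ is degenerate along $\Gamma'$ for every $z_1$. This contradicts $z'\in\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $m\in X_n$ and $1\leq k\leq N$ put
\[
w(m,k)=s(m)+e_k-s(m+a_k)\in\RR^N .
\]
By Lemma \ref{tri} (i), this vector is zero exactly when $\sigma(m)\cup\{k\}\in\TT$. Let $W$ be the finite set of the non-zero $w(m,k)$. Each $w\in W$ satisfies $w\succ0$: either $\deg w>0$, or $\deg w=0$ and the first non-zero entry of $w$ is negative.

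\medskip\noindent
\emph{Step 1: the circle.} Given $\eta>0$, there is a large circle $C\subset(\CC^*)^N$ on which
\begin{equation}\label{small}
|z^w|=\prod_k|z_k|^{w_k}<\eta\qquad(w\in W).
\end{equation}
Indeed, choose $z_N,z_{N-1},\dots,z_2$ in turn of sufficiently large modulus, move $z'$ slightly into $\Omega'$, and take $|z_1|$ sufficiently large. This gives a large circle on which \eqref{small} holds for the $w$ of degree $0$. Then multiply all coordinates by a small $\varepsilon>0$. This preserves $\Omega$, hence largeness, and multiplies $|z^w|$ by $\varepsilon^{\deg w}$.

By Lemma \ref{circles}, $\lambda_1^\infty(t)$ is the characteristic polynomial of the monodromy $\Phi:V_c\to V_c$ along $C$, based at a point $z^0\in C$. Below, $O(\eta)$ denotes a matrix, independent of the solution considered, whose entries are bounded by $\eta$ times a constant depending only on $A$ and $c$.

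\medskip\noindent
\emph{Step 2: coordinates on $V_c$.} Fix branches of the $\log z_k$ at $z^0$. For $u\in V_c$ put $y_m=z^{s(m)}u_m$ $(m\in X_{n+1})$, and continue these germs along $C$. For $m\in X_n$, the equations \eqref{bb} become
\begin{align}
z_k\partial_ky_m&=s_k(m)\,y_m+z^{w(m,k)}y_{m+a_k},\label{der}\\
E_m(y)&=-\sum_{k:\ w(m,k)\neq0}z^{w(m,k)}y_{m+a_k}\,a_k=O(\eta)\,y .\label{rel}
\end{align}
By Lemma \ref{key}, the linear map $y\mapsto(y_B,(E_m(y))_{m\in X_n})$ has a left inverse, which we fix independently of $z$ and $\eta$. Applying it to \eqref{rel} gives $y=Py_B+S(z)y$, where $P$ is constant and $S(z)=O(\eta)$ is holomorphic. So for small $\eta$,
\begin{equation}\label{solve}
y=(1-S(z))^{-1}P\,y_B .
\end{equation}
By \eqref{der} and \eqref{solve}, each $\partial_ky_B$ is a holomorphic matrix times $y_B$. If $y_B(z^0)=0$, it follows that all derivatives of $y_B$ vanish at $z^0$. Then $y_B=0$, and $u=y_0=0$ by \eqref{solve}. Since $\#B=\Vol(\Delta)=\dim V_c$, the map
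\begin{equation}\label{coord}
V_c\longrightarrow\CC^B,\qquad u\longmapsto y_B(z^0)
\end{equation}
is an isomorphism.

\medskip\noindent
\emph{Step 3: the monodromy in these coordinates.} Let $b\in B_\sigma$. As $\sigma(b)=\sigma$ is maximal in $\TT$, \eqref{rel} and \eqref{solve} give
\[
y_b\,(c+b)+\sum_{k\in\sigma}y_{b+a_k}\,a_k=O(\eta)\,y_B .
\]
If $1\in\sigma$, then $w(b,1)=0$, and the coefficient of $a_1$ in this equation yields $y_{b+a_1}=-\alpha_by_b+O(\eta)y_B$. If $1\notin\sigma$, then $\alpha_b=0$ and $|z^{w(b,1)}|<\eta$. In both cases \eqref{der} reads
\begin{equation}\label{ode}
z_1\partial_1y_b=(s_1(b)-\alpha_b)\,y_b+O(\eta)\,y_B .
\end{equation}
Put $z_1=z_1^0\exp(\sqrt{-1}\,\theta)$. Then \eqref{ode} is a linear ordinary differential equation on $0\leq\theta\leq2\pi$ whose matrix differs by $O(\eta)$ from a fixed diagonal one. By Gronwall's inequality, one turn multiplies $y_B$ by
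\[
\diag\bigl(\exp(2\pi\sqrt{-1}\,(s_1(b)-\alpha_b))\bigr)_{b\in B}+O(\eta).
\]
The same turn multiplies the factor $z^{s(b)}$ of $y_b$ by $\exp(2\pi\sqrt{-1}\,s_1(b))$ and replaces $u_b$ by $(\Phi u)_b$. Hence the matrix of $\Phi$ in the coordinates \eqref{coord} is
\[
\diag\bigl(\exp(-2\pi\sqrt{-1}\,\alpha_b)\bigr)_{b\in B}+O(\eta).
\]
Its characteristic polynomial is $\lambda_1^\infty(t)$ for every small $\eta$. Letting $\eta\to0$ and using Lemma \ref{count}, we obtain \eqref{formula}.
\end{proof}

\begin{remark}
In the Bessel case $n=1$, $a_1=1$, $a_2=-1$, we have $B=\{1,-1\}$. The relation at $m=0$ is $cy_0+y_1-y_{-1}=0$, and condition \eqref{gen}, which says $c\neq0$, lets us solve it for $y_0$. Then \eqref{ode} is
\[
z_1\partial_1\begin{pmatrix}y_1\\ y_{-1}\end{pmatrix}
=\left\{\begin{pmatrix}-c&0\\0&0\end{pmatrix}
+\frac{z_1z_2}{c}\begin{pmatrix}-1&1\\-1&1\end{pmatrix}\right\}
\begin{pmatrix}y_1\\ y_{-1}\end{pmatrix},
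\]
and letting $z_1z_2\to0$ gives the eigenvalues $\exp(-2\pi\sqrt{-1}\,c)$ and $1$. This includes the non-zero integers $c$, for which logarithmic solutions occur. Since the coordinates vary with $\eta$, the limit retains the characteristic polynomial but need not retain the Jordan form.
\end{remark}

\end{document}
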